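\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dS}{\mathbb{S}^{n+1}_1}
\newcommand{\rw}{-I\times_fM^n}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Uniqueness of spacelike hypersurfaces without ellipticity]
{Uniqueness of spacelike hypersurfaces in de Sitter and Robertson-Walker spacetimes without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact spacelike hypersurfaces of dimension $n$ whose higher order mean curvatures satisfy a linear relation $\sum a_jH_j=0$. We assume no ellipticity, no sign condition and no restriction on the position of the hypersurface. We prove that in de Sitter space the hypersurface is a round sphere whenever the polynomial $\sum a_jt^j$ has degree less than $n$ and only real roots, and also whenever one principal curvature is constant. In particular, $H_k=0$ characterizes the totally geodesic spheres for every $k\leq n$. In Robertson-Walker spacetimes with the strict null convergence condition the same real-rooted relations force the hypersurface to be a slice, and an explicit example shows that strictness cannot be dropped. The proofs combine a localized Minkowski formula, a symmetry property of Lagrangian cones and a degree argument modulo two.
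\end{abstract}

\maketitle

\section{Introduction}

In 1977 Goddard \cite{Go} conjectured that the complete spacelike hypersurfaces of constant mean curvature in de Sitter space $\dS$ are totally umbilical. The conjecture fails in general, but Montiel \cite{Mo1} proved it for compact hypersurfaces. He later extended his theorem to all spatially closed generalized Robertson-Walker spacetimes obeying the \emph{null convergence condition} (NCC) \cite{Mo2}. These results need no auxiliary hypothesis on the hypersurface, because the mean curvature equation is always elliptic.

For the higher order mean curvatures $H_k$ the situation changes. The equations are fully nonlinear, and their type depends on the solution. A compact hypersurface of Euclidean space has a point where all principal curvatures have the same sign, and this point usually gives ellipticity. A compact spacelike hypersurface of de Sitter space need not have such a point, so the uniqueness theorems normally assume some substitute for it. Cheng and Ishikawa \cite{CI} and Montiel \cite{Mo2} treated the case where $H_2$ is a positive constant. Aledo, Al\'{\i}as and Romero \cite{AAR} treated constant $H_k$ for hypersurfaces lying on one side of an equator. Al\'{\i}as and Colares \cite{AC}, following \cite{ABC}, went beyond spacetimes of constant curvature. For constant $H_k$ they assume that $H_2>0$ (when $k=2$), that there is an elliptic point, or that the hypersurface lies in a slab where the warping function has no critical point. For constant $H_{k+1}/H_k$ they assume that the Newton transformation $P_k$ is definite, or semi-definite with $H_k\neq0$. See \cite{AIR} for complete hypersurfaces. None of these hypotheses allows $H_k=0$. This leads to the following question:

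\begin{quote}
\textit{Which relations among the higher order mean curvatures force a compact spacelike hypersurface to be totally umbilical, when nothing is assumed about ellipticity?}
\end{quote}

We show that a purely algebraic condition on the relation is sufficient. To a real polynomial $p(t)=\sum_{j=0}^ka_jt^j$ we associate the equation
\begin{equation}\label{W}
a_0+a_1H_1+\cdots+a_kH_k=0 .
\end{equation}
In Section~\ref{s8} we obtain the following (Theorem~\ref{main}):

\begin{quote}
\textit{Let $p$ have degree $1\leq k\leq n-1$ and only real roots. Then every compact spacelike hypersurface of $\dS$ satisfying \eqref{W} is a totally umbilical round sphere.}
\end{quote}

The polynomials $t-c$ and $t^2-c$, $c>0$, give the theorems of Montiel and of Cheng and Ishikawa. The polynomial $t^k$ gives $H_k=0$, and $t^k(t-c)$ gives $H_{k+1}=cH_k$, where $H_k$ may now vanish and change sign. The multiple roots are the difficult case. They lead to a second result (Theorem~\ref{cpc}):

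\begin{quote}
\textit{If some real number is a principal curvature at every point of a compact spacelike hypersurface of $\dS$, then the hypersurface is a totally umbilical round sphere.}
\end{quote}

Together these theorems show that, for every $1\leq k\leq n$, the only compact spacelike hypersurfaces of $\dS$ with $H_k=0$ are the totally geodesic spheres. For surfaces this is contained in a result of Borisenko \cite{Bo}.

Our approach also applies to Robertson-Walker (RW) spacetimes of nonconstant curvature. In Section~\ref{s5} we prove (Theorem~\ref{strict}):

\begin{quote}
\textit{Let $p$ have degree $1\leq k\leq n-1$ and only real roots. In a spatially closed RW spacetime obeying the strict null convergence condition, every compact spacelike hypersurface satisfying \eqref{W} is a slice.}
\end{quote}

Strictness is needed here, in contrast with the case of positive constant $H_2$ in \cite[Theorem 7.2]{AC}. The metric $e^{\tau^2}(-d\tau^2+\g{\,}{\,}_{\Sph^n})$ obeys NCC, strictly except at $\tau=0$, and it contains non-umbilical compact spacelike hypersurfaces with $H_2=\cdots=H_n=0$ (Example~\ref{ex}). Theorem~\ref{iff} determines exactly which RW spacetimes with spherical fibre obeying NCC have the uniqueness property for $H_k=0$, $2\leq k\leq n-1$.

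The proof has three steps. First, when $p$ has real roots, the vector field behind the Minkowski formula of \cite{AC} vanishes wherever the main term of its divergence does. The formula can therefore be integrated separately over the regions where that term has a sign. This shows that a root of $p$ is a principal curvature everywhere (Sections~\ref{s3} and~\ref{s4}). The algebra used here is classical. The sign inequality is the Rayleigh inequality for stable polynomials (see \cite{Br}), and for $p=t^k$ it goes back, in this context, to Hounie and Leite \cite{HL}.

Second, a closed Lagrangian cone whose projection has corank at least two is symmetric under the antipodal map of the fibres (Section~\ref{s6}). This builds on the familiar completeness of nullity leaves \cite{CL,HN,Fe}, but it holds with no assumption of constant rank. Third, a parity argument shows that a smooth function of degree one whose Hessian has corank at least two is linear (Section~\ref{s7}). Ellipticity alone would not give this, since from dimension four on there are nonlinear solutions of degree one to uniformly elliptic equations (see \cite{HNY}).

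The closest earlier result is Riemannian. Theorem A of Alencar, Rosenberg and Santos \cite{ARS} states that a compact hypersurface of the sphere with $H_k=0$ and Gauss image in a closed hemisphere is totally geodesic, provided that $H_{k-1}$ does not change sign. The linearity theorem of Section~\ref{s7} can be read as a case of that statement, with $k-1$ the maximal rank of the shape operator. We therefore claim no priority for it, although we prove it here in full without using \cite{ARS}. In Section~\ref{s9} we remove their sign hypothesis when the hemisphere is open.

We do not settle the whole uniqueness problem for constant $H_k$. The polynomial $t^k-c$ has non-real roots when $k\geq3$ and $c\neq0$, and when $k=2$ and $c<0$, and our method does not reach those cases. In particular, as far as we know it remains open whether $H_2$ can be a negative constant on a compact spacelike hypersurface of $\dS$, $n\geq3$. Among the polynomials of degree $n$ we treat only $(t-\rho)^n$.

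\section{Preliminaries}\label{s2}

Let $M^n$, $n\geq2$, be a compact Riemannian manifold of constant sectional curvature $\kappa$, let $I$ be an open interval and let $f>0$ be a smooth function on $I$. The spatially closed RW spacetime $\rw$ is $I\times M$ with the metric $-dt^2+f(t)^2\g{\,}{\,}_M$. Put
\[
\Theta=\frac{\kappa}{f^2}-(\log f)''.
\]
NCC is equivalent to $\Theta\geq0$ on $I$, and we call it \emph{strict} if $\Theta>0$ on $I$. De Sitter space is $-\R\times_{\cosh}\Sph^n$, and there $\Theta=0$.

All hypersurfaces are smooth, connected, immersed and without boundary. Let $\Sigma^n$ be a spacelike hypersurface with future-pointing unit normal $N$, and let $B=\overline\nabla N$. This is the opposite of the shape operator $A$ in \cite{AC}. We call the eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$ of $B$ the principal curvatures, and we set $H_j=\sigma_j(\lambda)/\binom nj$, where $\sigma_j$ is the elementary symmetric function. These $H_j$ agree with those of \cite{AC}.

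Let $h=t|_\Sigma$ be the height function. We say that $\Sigma$ is a slice if $h$ is constant. Let $K=f\partial_t$, let $g$ be a primitive of $f$, and define
\[
G=g(h),\qquad u=-\g NK>0 .
\]
Below, $f$, $f'$ and $\Theta$ are evaluated at $h$. We shall use the formulae
\begin{gather}
\nabla G=f\nabla h=-K^\top,\qquad |\nabla G|^2=u^2-f^2,\qquad \nabla u=B\nabla G,\label{grad}\\
\nabla^2G=uB-f'I,\label{hessG}\\
\nabla^2u=\nabla_{\nabla G}B+uB^2-f'B+\Theta u\left(|\nabla h|^2I-\nabla h\otimes\nabla h\right).\label{hessu}
\end{gather}
They follow from $\overline\nabla K=f'I$ and the Codazzi equation. See \cite[Sections 4 and 8]{AC}; the curvature term in \eqref{hessu} is computed in \cite[Section 6]{AC}.

\section{The Newton transformations associated to a polynomial}\label{s3}

The Newton transformations are given by $P_0=I$ and $P_j=\binom njH_jI-BP_{j-1}$. The eigenvalues of $P_j$ are $\sigma_j(\lambda|i)$, where $\lambda|i$ is $\lambda$ with its $i$-th entry removed. With $c_j=(n-j)\binom nj=n\binom{n-1}j$, the pointwise form of the Minkowski formulae of \cite[Section 6]{AC} is
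\begin{equation}\label{divP}
\Div(P_j\nabla G)=c_j(uH_{j+1}-f'H_j)-(n-j)\,\Theta u\g{P_{j-1}\nabla h}{\nabla h}
\end{equation}
for $0\leq j\leq n-1$, where $P_{-1}=0$.

For a polynomial $p=\sum a_jt^j$ of degree $k\leq m$, its polarization in $m$ variables is
\[
\Phi_p(\lambda_1,\dots,\lambda_m)=\sum_j a_j\,\sigma_j(\lambda_1,\dots,\lambda_m)\Big/\binom mj .
\]
It is the only symmetric polynomial that is affine in each variable and equals $p(t)$ at $(t,\dots,t)$. Hence, if $p=\prod_{j=1}^k(t-\rho_j)$, then
\begin{equation}\label{polar}
\Phi_p(\lambda_1,\dots,\lambda_m)=\frac{(m-k)!}{m!}\sum_{i_1,\dots,i_k\ \mathrm{distinct}}\ \prod_{j=1}^k(\lambda_{i_j}-\rho_j).
\end{equation}
Equation \eqref{W} reads $\Phi_p(\lambda)=0$. For $k\leq n-1$ we introduce the smooth tensors
\[
Q=\sum_{j=0}^k\frac{a_j}{c_j}P_j,\qquad T=\sum_{j=1}^ka_j\binom nj^{-1}P_{j-1}.
\]
Their eigenvalues are $\frac1n\Phi_p(\lambda|i)$ and $\partial_i\Phi_p(\lambda)$, respectively. Summing \eqref{divP} gives
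\begin{equation}\label{divQ}
\Div(Q\nabla G)=u\,\Phi_{tp}(\lambda)-f'\,\Phi_p(\lambda)-\Theta u\g{T\nabla h}{\nabla h}.
\end{equation}

The roots of $p$ enter through the following lemma.

\begin{lemma}\label{alg}
Let $p$ have degree $1\leq k\leq n-1$ and only real roots, and let $\lambda\in\R^n$ satisfy $\Phi_p(\lambda)=0$.
\begin{enumerate}
\item We have $\Phi_{tp}(\lambda)\,\partial_i\Phi_p(\lambda)\leq0$ for every $i$.
\item If $\Phi_{tp}(\lambda)=0$, then $p$ has a root $\rho$, of multiplicity $\mu$, such that at least $n-\mu+1$ entries of $\lambda$ equal $\rho$. Moreover, $\Phi_p(\lambda|i)=0$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p=\prod_{j=1}^k(t-\rho_j)$.

(1) The Grace-Walsh-Szeg\H{o} theorem \cite[Section 3.4]{RS} states that if $z_1,\dots,z_n$ lie in an open half-plane and $q$ is a complex polynomial of degree at most $n$, then $\Phi_q(z)=q(\zeta)$ for some $\zeta$ in that half-plane. Let the $z_i$ lie in the upper half-plane. Taking $q=p$ gives $\Phi_p(z)\neq0$. Taking $q=(t+s)p$ gives $\Phi_{tp}(z)+s\Phi_p(z)\neq0$ whenever $\operatorname{Im}s>0$. Therefore
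\[
\operatorname{Im}\big(\Phi_{tp}(z)\,\overline{\Phi_p(z)}\big)\geq0 ,
\]
and by continuity this holds on the closed half-plane. Now add $\sqrt{-1}$ to the $i$-th entry of $\lambda$. Since the polarizations are affine in that entry and $\Phi_p(\lambda)=0$, the left-hand side becomes $-\Phi_{tp}(\lambda)\,\partial_i\Phi_p(\lambda)$.

(2) Let $\chi$ be a nonzero binary form that is a product of real linear factors, and let $e\in\R^2\setminus\{0\}$. Choose coordinates in which $\partial_e$ is a partial derivative. Rolle's theorem then gives the following facts.
\begin{itemize}
\item If $\partial_e\chi=0$, then $\chi$ vanishes at $[e]$ to an order equal to its degree.
\item If $\partial_e\chi\neq0$, then it is again a product of real linear factors. If it vanishes at $[e']$ to order $l\geq2$, then $\chi$ vanishes there to order $l$ when $[e']=[e]$, and to order $l+1$ otherwise.
\end{itemize}
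Put $\chi_0(s,v)=\prod_i(\lambda_iv-s)$ and $\chi_j=\partial_{e_j}\chi_{j-1}$, where $e_j=(\rho_j,1)$ for $j\leq k$ and $e_j=(-1,0)$ for $k<j\leq n-1$. By \eqref{polar},
\[
\chi_{n-1}(s,v)=n!\,\big(v\Phi_{tp}(\lambda)-s\Phi_p(\lambda)\big)=0 .
\]
Let $l$ be the first index with $\chi_l=0$. Then $\chi_{l-1}$ vanishes at $[e_l]$ to order $n-l+1\geq2$. Going backwards, $\chi_0$ vanishes at $[e_l]$ to order
\[
n-\#\{j<l:[e_j]=[e_l]\}\geq2 .
\]
Since $\chi_0(-1,0)=1$, we have $l\leq k$. Thus $\rho=\rho_l$ occurs at least $n-\mu+1$ times in $\lambda$.

Finally, apply \eqref{polar} to $\lambda|i$. Each product has $\mu$ factors of the form $\lambda_{i_j}-\rho$, with distinct indices, while at most $\mu-1$ entries differ from $\rho$. So every product vanishes.
\end{proof}

\section{A localized Minkowski formula}\label{s4}

Integrating \eqref{divQ} over the whole of $\Sigma$ gives little, because $\Phi_{tp}(\lambda)$ may change sign. Lemma~\ref{alg} allows us to integrate over each region of constant sign.

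\begin{theorem}\label{reduction}
Let $\rw$ be a spatially closed RW spacetime obeying NCC, and let $p$ have degree $1\leq k\leq n-1$ and only real roots. If a compact spacelike hypersurface $\Sigma$ satisfies \eqref{W}, then $p$ has a root $\rho$, of multiplicity $\mu$, such that
\[
\dim\ker(B-\rho I)\geq n-\mu+1\geq2\quad\text{at every point of }\Sigma .
\]
In particular, $\Sigma$ is totally umbilical if the roots of $p$ are simple.
\end{theorem}

\begin{proof}
Let $w=\Phi_{tp}(\lambda)$, a smooth function on $\Sigma$, and let $V=Q\nabla G$. By Lemma~\ref{alg}(2), $V$ vanishes on $\{w=0\}$. Hence the field that equals $V$ on $\{w>0\}$ and zero elsewhere is Lipschitz. The derivative of a Lipschitz field vanishes almost everywhere on its zero set, so the divergence theorem and \eqref{divQ} give
\[
0=\int_{\{w>0\}}\Div V=\int_{\{w>0\}}u\big(w-\Theta\g{T\nabla h}{\nabla h}\big).
\]
By Lemma~\ref{alg}(1), $T\leq0$ on $\{w>0\}$. The integrand is therefore positive, and $\{w>0\}$ is empty. In the same way $T\geq0$ on $\{w<0\}$, and this set is empty too.

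Thus $w\equiv0$. By Lemma~\ref{alg}(2), $\Sigma$ is covered by the closed sets
\[
\Sigma_\rho=\{\dim\ker(B-\rho I)\geq n-\mu(\rho)+1\},
\]
where $\rho$ runs over the roots of $p$. These sets are disjoint, because $\mu(\rho)+\mu(\rho')\leq n-1$ for $\rho\neq\rho'$. Since $\Sigma$ is connected, one of them is all of $\Sigma$.
\end{proof}

\section{First applications}\label{s5}

Under the strict null convergence condition, a pointwise argument completes the classification.

\begin{theorem}\label{strict}
Under the hypotheses of Theorem~\ref{reduction}, suppose that $\Sigma$ is not a slice. Then there is a point of $\Sigma$ where $\Theta=0$ and $f'=\rho u$. In particular, if NCC is strict, then $\Sigma$ is a slice.
\end{theorem}

\begin{proof}
Let $x$ be a maximum point of $|\nabla G|^2=u^2-f^2$. Since $h$ is not constant, $\nabla h(x)\neq0$.

Take a curve through $x$ with velocity $\nabla G(x)$. Using parallel transport, regard $B$ along the curve as a family $B_s$ of symmetric operators on $T_x\Sigma$. Each $\ker(B_s-\rho I)$ contains a $2$-plane. Along some sequence of nonzero $s\to0$, these planes converge to a plane $\Pi\subset\ker(B_0-\rho I)$. Choose a unit vector $e\in\Pi$ orthogonal to $\nabla h(x)$, and vectors $e_s\to e$ with $B_se_s=\rho e_s$. Then $\g{(B_s-B_0)e_s}{e}=0$. Dividing by $s$ and passing to the limit gives
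\[
\g{(\nabla_{\nabla G}B)e}{e}=0 .
\]
Also $e(h)=0$, and $e(u)=\rho\,e(G)=0$ by \eqref{grad}. From \eqref{hessG} and \eqref{hessu} we obtain, at $x$,
\begin{align*}
0\geq\tfrac12\nabla^2(u^2-f^2)(e,e)
&=u\big(u\rho^2-f'\rho+\Theta u|\nabla h|^2\big)-f'(u\rho-f')\\
&=(u\rho-f')^2+\Theta u^2|\nabla h|^2 .
\end{align*}
Both terms are nonnegative, so both vanish.
\end{proof}

For the equation $H_k=0$ and spherical fibre, the obstruction found in Theorem~\ref{strict} is the only one.

\begin{theorem}\label{iff}
Let $-I\times_f\Sph^n$ obey NCC, where $\Sph^n$ is the unit sphere, and let $2\leq k\leq n-1$. Every compact spacelike hypersurface with $H_k=0$ is a slice if and only if there is no $t_0\in I$ with
\begin{equation}\label{bounce}
f'(t_0)=0,\qquad f(t_0)f''(t_0)=1 .
\end{equation}
\end{theorem}

\begin{proof}
If some such hypersurface is not a slice, then Theorem~\ref{strict}, with $p=t^k$ and $\rho=0$, gives \eqref{bounce}.

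Conversely, assume \eqref{bounce}. Introduce the conformal time $\tau$, with $d\tau=dt/f$ and $\tau(t_0)=0$, so that the metric is $f^2(-d\tau^2+\g{\,}{\,}_{\Sph^n})$. Let $F(\tau)=f'(t)=d(\log f)/d\tau$. Then $F(0)=0$ and $F'(0)=1$. A graph $\tau=\phi(x)$ is spacelike when $v=|D\phi|<1$, and it has
\begin{equation}\label{graphB}
B=\frac1{f\sqrt{1-v^2}}\Big((I-D\phi\otimes D\phi)^{-1}D^2\phi+F(\phi)I\Big).
\end{equation}
The function
\[
\tau\longmapsto\tau\exp\int_0^\tau\Big(\frac1{F(\sigma)}-\frac1\sigma\Big)d\sigma
\]
is smooth near $0$ and has derivative $1$ at $0$. Its local inverse $\psi$ satisfies $s\psi'(s)=F(\psi(s))$. For a small nonzero $a\in\R^{n+1}$ put $s=a\cdot x$ and $\phi=\psi(s)$. Then
\[
D^2\phi=\psi''(s)\,Ds\otimes Ds-s\psi'(s)I ,
\]
and by \eqref{graphB} the operator $B$ vanishes on all vectors orthogonal to $Ds$. So this graph has $H_k=0$, and it is not a slice.
\end{proof}

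\begin{example}\label{ex}
Consider the metric $e^{\tau^2}(-d\tau^2+\g{\,}{\,}_{\Sph^n})$ on $\R\times\Sph^n$. Here $F(\tau)=\tau$ and $f^2\Theta=1-F'+F^2=\tau^2$. Thus NCC holds, strictly for $\tau\neq0$. For $0<|a|<1$, the graph $\tau=a\cdot x$ is spacelike, and by \eqref{graphB} its principal curvatures are
\[
0,\ \dots,\ 0,\ -\frac{\tau v^2}{f\,(1-v^2)^{3/2}} .
\]
It has $H_2=\cdots=H_n=0$ and is not totally umbilical. Hence the theorem of \cite{AC} on positive constant $H_2$ does not extend to $H_2=0$.
\end{example}

\section{Lagrangian cones with degenerate projection}\label{s6}

In de Sitter space $\Theta\equiv0$, and Theorem~\ref{strict} gives no conclusion. This section and the next provide the global arguments that replace it.

By a \emph{Lagrangian cone} we mean a closed embedded smooth $m$-dimensional submanifold $\Lambda$ of $\R^m\times(\R^m\setminus\{0\})$ that is invariant under $(x,\xi)\mapsto(x,s\xi)$ for $s>0$, and on which the form $\xi\cdot dx$ vanishes. The \emph{rank} at a point is the rank of the projection $\pi(x,\xi)=x$ restricted to $\Lambda$.

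Suppose that the rank is constant, equal to $r$, near a point $(x_0,\xi_0)$. Then $\pi$ maps a small neighbourhood onto an $r$-dimensional submanifold $S$, whose germ at $x_0$ is determined by the point. Since $\xi\cdot dx=0$, a dimension count shows that $\Lambda$ coincides near $(x_0,\xi_0)$ with the conormal bundle $N^*S$.

\begin{lemma}\label{ruling}
Let $U\subset\Lambda$ be an open set on which the rank equals $r$. Let $(x_0,\xi_0)\in U$, with $S$ as above. Let $\gamma:[0,1]\to(T_{x_0}S)^\perp\setminus\{0\}$ be a path starting at $\xi_0$, and put $\zeta_s=(x_0,\gamma(s))$. Then one of the following holds.
\begin{enumerate}
\item Every $\zeta_s$ lies in $U$, and $\Lambda$ coincides with $N^*S$ near each of them.
\item There is a first $s_0>0$ with $\zeta_{s_0}\notin U$. The point $\zeta_{s_0}$ lies in $\Lambda$, and the rank there is $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as the path stays in $U$, the germ at $x_0$ of the submanifold attached to $\zeta_s$ is locally constant in $s$, so it is the germ of $S$. Thus $\Lambda=N^*S$ near $\zeta_s$, and the path stays in $U$ a little longer. If it leaves $U$ for the first time at $s_0$, then $\zeta_{s_0}\in\Lambda$ because $\Lambda$ is closed. By continuity $\Lambda$ and $N^*S$ have the same tangent space at $\zeta_{s_0}$, so the rank there is $r$.
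\end{proof}

\begin{proposition}\label{symmetry}
A Lagrangian cone whose rank is everywhere at most $m-2$ is invariant under $\iota(x,\xi)=(x,-\xi)$.
\end{proposition}

\begin{proof}
Let $\tilde\Lambda=\iota\Lambda$, and let $\Gamma$ be the set of points where $\Lambda$ and $\tilde\Lambda$ have contact of infinite order. It is closed and invariant under $\iota$. Suppose that $\Lambda\setminus\Gamma$ is not empty. Let $r$ be the maximal rank on $\Lambda\setminus\Gamma$, which is also the maximal rank on $\tilde\Lambda\setminus\Gamma$. Let $U\subset\Lambda\setminus\Gamma$ be the open set where it is attained.

Take $(x_0,\xi_0)\in U$. Since $m-r\geq2$, we can apply Lemma~\ref{ruling} to a path from $\xi_0$ to $-\xi_0$. In the first alternative, both $\Lambda$ and $\tilde\Lambda$ coincide with $N^*S$ near $(x_0,\xi_0)$. Then this point lies in $\Gamma$, which is false. So the second alternative holds. The point $\zeta_{s_0}$ has rank $r$ and is not in $U$, hence it lies in $\Gamma$.

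Let $E=d\pi(T_{\zeta_{s_0}}\Lambda)$, and write $x=(x',x'')$ and $\xi=(\xi',\xi'')$ according to $\R^m=E\oplus E^\perp$. As the tangent space is Lagrangian, $(x',\xi'')$ are coordinates near $\zeta_{s_0}$ on both $\Lambda$ and $\tilde\Lambda$. In a neighbourhood of that point, $\Lambda$ is therefore given by a generating function,
\[
\xi'=-W_{x'}(x',\xi''),\qquad x''=W_{\xi''}(x',\xi''),
\]
and $\tilde\Lambda$ is given likewise by a function $\tilde W$. We take both functions on the same product of balls, centred at the coordinates $(x_0',\xi_1'')$ of $\zeta_{s_0}$. After adding a constant, $D=W-\tilde W$ vanishes to infinite order at the centre. The rank of $\Lambda$ at the point with coordinates $(x',\xi'')$ is $r+\rank W_{\xi''\xi''}$, and similarly for $\tilde\Lambda$.

Consider the points of $\Lambda$ and $\tilde\Lambda$ with given coordinates $(x',\xi'')$. If either lies in $\Gamma$, then they coincide and $D_{\xi''\xi''}=0$ there. If neither does, then both have rank at most $r$, so $W_{\xi''\xi''}=\tilde W_{\xi''\xi''}=0$. Hence $D_{\xi''\xi''}\equiv0$, that is,
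\[
D=a(x')+b(x')\cdot(\xi''-\xi_1'').
\]
The functions $a$ and $b$ vanish to infinite order at $x_0'$. So $D$ vanishes to infinite order at every point with $x'=x_0'$. It follows that $\zeta_s\in\Gamma$ for $s$ slightly smaller than $s_0$, which contradicts $\zeta_s\in U$. Thus $\Lambda=\Gamma\subset\tilde\Lambda$, and applying $\iota$ gives equality.
\end{proof}

\section{Homogeneous functions with degenerate Hessian}\label{s7}

Here \emph{homogeneous} means $\varphi(s\xi)=s\varphi(\xi)$ for $s>0$. The Hessian of such a function always has the radial direction in its kernel.

\begin{theorem}\label{linear}
Let $\varphi$ be smooth and homogeneous on $\R^m\setminus\{0\}$, $m\geq3$. If $\rank D^2\varphi\leq m-2$ everywhere, then $\varphi$ is linear.
\end{theorem}

We shall deduce this from a topological lemma. We write points of $E\oplus\R^2$ as $(y,z)$.

\begin{lemma}\label{parity}
Let $E\neq0$ be a Euclidean space. There is no smooth, odd, homogeneous function $\varphi$ on $(E\oplus\R^2)\setminus\{0\}$ with both of the following properties.
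\begin{enumerate}
\item The zero set of $\varphi_y$ is a nonempty finite disjoint union of punctured planes $F_i=\{(T_iz,z):z\neq0\}$, with $T_i$ linear.
\item On each $F_i$ the function $\varphi$ is linear and $\varphi_{yy}$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists, and write $\varphi(T_iz,z)=b_i\cdot z$.

\emph{Step 1: normalization.} Number the planes so that $b_1$ has the largest first coordinate. We can make it strictly largest by adding $\varepsilon z_1\chi$ to $\varphi$, where $\chi$ is smooth, even, homogeneous of degree zero, equal to $1$ near $F_1$ and to $0$ near the other $F_i$. For small $\varepsilon>0$ this preserves the hypotheses. Next replace $\varphi$ by $\varphi(y+T_1z,z)-b_1\cdot z$. Now $T_1=0$ and $b_1=0$, and every other $b_i$ has negative first coordinate.

For $0\leq\theta\leq\pi$ put $z_\theta=(\cos\theta,\sin\theta)$ and $\phi_\theta(y)=\varphi(y,z_\theta)$. Then
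\begin{equation}\label{odd}
\phi_\pi(y)=-\phi_0(-y).
\end{equation}
The critical points of $\phi_\theta$ are $T_iz_\theta$, with critical values $b_i\cdot z_\theta$. In particular, $y=0$ is always a nondegenerate critical point with value $0$. Since $D^2\phi_\pi(0)=-D^2\phi_0(0)$, these Hessians have signature $(d,d)$, where $\dim E=2d$. Each of the other critical values is negative at $\theta=0$ and vanishes exactly once, with positive derivative.

The function $\varphi$ is Lipschitz, with some constant $L$. As $\varphi_y$ has no zero on $E\setminus\{0\}$, the norm $|\nabla\phi_\theta(y)|$ has a positive lower bound for large $|y|$, uniformly in $\theta$.

\emph{Step 2: an isotopy.} We claim that, for a large constant $C$,
\begin{equation}\label{flow}
\partial_\theta\phi_\theta(y)+C|\nabla\phi_\theta(y)|^2>0\quad\text{whenever }\phi_\theta(y)=0\text{ and }y\neq0 .
\end{equation}
Near $y=0$ this holds because $\partial_\theta\phi_\theta=O(|y|^2)$ and $|\nabla\phi_\theta|\geq c|y|$ for some $c>0$. Near the finitely many other pairs $(\theta,y)$ where $\phi_\theta$ and $\nabla\phi_\theta$ both vanish, we have $\partial_\theta\phi_\theta>0$. On the rest of the zero set, $|\nabla\phi_\theta|$ has a positive lower bound and $|\partial_\theta\phi_\theta|\leq L$. This proves the claim.

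Let $\Xi:E\to E$ be the flow of $dy/d\theta=C\nabla\phi_\theta(y)$ from $\theta=0$ to $\theta=\pi$. It is a diffeomorphism, it fixes $0$, and $|\Xi(y)-y|\leq\pi CL$. By \eqref{flow}, a trajectory that starts with $\phi_0>0$ never reaches the level $0$. Hence
\begin{equation}\label{pos}
\phi_0(y)>0\quad\Longrightarrow\quad\phi_\pi(\Xi(y))>0 .
\end{equation}

\emph{Step 3: an ascending disc.} Let $E_+$ be the $d$-dimensional positive subspace of $D^2\phi_0(0)$. Choose $\delta>0$ such that $\phi_0(w)>0$ for $w\in E_+$ with $0<|w|\leq\delta$. Define a continuous map $\beta:E_+\to E$ as follows. For $|w|\leq\delta$ let $\beta(w)=w$. For $|w|\geq\delta$ let $\beta(w)$ be the image of $\delta w/|w|$ under the gradient flow of $\phi_0$ for time $|w|-\delta$.

Since $\phi_0$ has no positive critical value, $|\nabla\phi_0|$ has a positive lower bound on $\{\phi_0\geq\varepsilon\}$ for each $\varepsilon>0$. Consequently
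\begin{equation}\label{beta}
\phi_0(\beta(w))>0\ \text{ for }w\neq0,\qquad \phi_0(\beta(w))\to+\infty\ \text{ as }|w|\to\infty .
\end{equation}

\emph{Step 4: two degrees.} Consider the maps from $E_+\times E_+$ to $E$ given by
\[
\mathcal S(w,w')=\beta(w)+\beta(w'),\qquad \mathcal D(w,w')=\beta(w)+\Xi(\beta(w')).
\]
Both spaces have dimension $2d$. Since $\varphi$ is odd,
\[
\phi_0(y)+\phi_0(y')=\varphi(y,z_0)-\varphi(-y',-z_0)\leq L(|y+y'|+2).
\]
Together with \eqref{beta}, this shows that $\mathcal S$ is proper. Any continuous map at bounded distance from $\mathcal S$ is then properly homotopic to it, and has the same degree modulo $2$. This applies to $\mathcal D$. It also applies to $\mathcal S^*(w,w')=\beta^*(w)+\beta^*(w')$, where $\beta^*$ is smooth and $|\beta^*-\beta|\leq1$.

The map $\mathcal S^*$ is invariant under the exchange of $w$ and $w'$. Choose a regular value outside the image of the diagonal, which has measure zero. The exchange acts freely on its preimage, so the degree is even.

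On the other hand, suppose that $\mathcal D(w,w')=0$. By \eqref{odd},
\[
\phi_0(\beta(w))+\phi_\pi(\Xi(\beta(w')))=0 ,
\]
and \eqref{pos} and \eqref{beta} force $w=w'=0$. Near the origin $\mathcal D$ is smooth, with differential $(w,w')\mapsto w+d\Xi_0(w')$ at the origin. By \eqref{pos}, the form $D^2\phi_\pi(0)=-D^2\phi_0(0)$ is nonnegative on $d\Xi_0(E_+)$. So this subspace meets $E_+$ only at $0$, and the differential is invertible. Hence the degree is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
The set $\{(D\varphi(\xi),\xi):\xi\neq0\}$ is a Lagrangian cone, and its rank is that of $D^2\varphi$. By Proposition~\ref{symmetry}, $D\varphi$ is even. Hence $\varphi(\xi)=\xi\cdot D\varphi(\xi)$ is odd.

Suppose that the maximal rank $r$ of $D^2\varphi$ is positive, and is attained at $\xi_0$. Let $E$ be the image of $D^2\varphi(\xi_0)$, and let $\Pi$ be a $2$-plane in its kernel containing $\xi_0$. Restricting $\varphi$ to $E\oplus\Pi$ preserves the hypotheses and the maximal rank. So we may assume that $\R^m=E\oplus\R^2$, with $\dim E=r$.

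Apply Lemma~\ref{ruling} to the open set of all points of rank $r$. The second alternative cannot occur. Thus, if $D^2\varphi(\xi)$ has rank $r$ and kernel $F$, then $D\varphi$ is constant on the punctured plane $F\setminus\{0\}$, and $D^2\varphi$ has kernel $F$ at all its points. In particular $\varphi$ is linear on $F$.

The map $\varphi_y$ is a submersion at $\xi_0$, so its image has nonempty interior in $E$. The set $\varphi_y(E\setminus\{0\})$ is the image of an $(r-1)$-sphere and has measure zero. By Sard's theorem, the image of $\varphi_y$ contains a regular value outside that set. After subtracting a linear function from $\varphi$, we may assume that this value is $0$.

At every zero of $\varphi_y$ the Hessian has rank $r$. The zero set therefore meets the unit sphere in a compact $1$-manifold that is a union of great circles. So it is a nonempty finite disjoint union of punctured kernel planes. These planes miss $E\setminus\{0\}$. Hence they are graphs over $\R^2$, and $\varphi_{yy}$ is nondegenerate on them. This contradicts Lemma~\ref{parity}. Thus $D^2\varphi\equiv0$.
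\end{proof}

\section{Umbilicity of hypersurfaces in de Sitter space}\label{s8}

We regard $\dS$ as the quadric $\g XX=1$ in the Lorentz-Minkowski space $\mathbb L^{n+2}$, with $(t,x)$ corresponding to $(\sinh t,\cosh t\,x)$. The projection of a compact spacelike hypersurface to $\Sph^n$ is a covering map. Since $n\geq2$, the hypersurface is an embedded graph over $\Sph^n$. If $X$ denotes its position vector, then $dN=dX\circ B$.

\begin{theorem}\label{cpc}
Let $\Sigma$ be a compact spacelike hypersurface of $\dS$, $n\geq2$. If a number $\rho$ is a principal curvature at every point of $\Sigma$, then $\Sigma$ is a totally umbilical round sphere.
\end{theorem}

\begin{proof}
By \eqref{hessG}, we have $B\leq(\tanh h)I<I$ at a maximum point of $h$, and $B>-I$ at a minimum point. Hence $|\rho|<1$. After a reflection in time we may assume that $\rho\geq0$. Define
\[
Y=\frac{N-\rho X}{\sqrt{1-\rho^2}},\qquad Z=\frac{X-\rho N}{\sqrt{1-\rho^2}},\qquad\text{so that}\qquad X=\frac{Z+\rho Y}{\sqrt{1-\rho^2}} .
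\]
The map $Y$ takes values in the hyperbolic space $\mathbb H^{n+1}\subset\mathbb L^{n+2}$, and $Z$ is a unit vector tangent to $\mathbb H^{n+1}$ at $Y$. Moreover,
\[
dY=\frac{dX\circ(B-\rho I)}{\sqrt{1-\rho^2}},\qquad dZ=\frac{dX\circ(I-\rho B)}{\sqrt{1-\rho^2}} .
\]
In particular $\g Z{dY}=0$ and $\rank dY\leq n-1$.

We first show that $Z$ is an immersion. Since $X$ is an embedding, so is $(Y,Z)$. Identify $\mathbb H^{n+1}$ with $\R^{n+1}$ by any diffeomorphism. The covectors $s\g Z\cdot$ at $Y$, with $s>0$, then form a Lagrangian cone of rank at most $n-1$. By Proposition~\ref{symmetry} there is a diffeomorphism $J$ of $\Sigma$ with $Y\circ J=Y$ and $Z\circ J=-Z$. Therefore
\[
X\circ J=\frac{-Z+\rho Y}{\sqrt{1-\rho^2}}=\frac{2\rho N-(1+\rho^2)X}{1-\rho^2}
\]
is an immersion, and $2\rho B-(1+\rho^2)I$ is invertible everywhere. This operator is negative definite at a maximum point of $h$, hence on all of $\Sigma$. It follows that $\rho B<I$. Thus $Z:\Sigma\to\dS$ is a compact spacelike hypersurface, with unit normal $Y$.

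This hypersurface is a graph $t=\eta(x)$ over $\Sph^n$. The cone over it in $\mathbb L^{n+2}=\R\times\R^{n+1}$ is the graph of the smooth homogeneous function
\[
\varphi(\xi)=|\xi|\tanh\eta(\xi/|\xi|).
\]
The vector $Y=(Y_0,\vec Y)$ is normal to the cone, so $D\varphi=\vec Y/Y_0$. Hence $\rank D^2\varphi\leq n-1$, and $\varphi$ is linear by Theorem~\ref{linear}. Then $Y$ is constant and $B=\rho I$. Finally $\g XY$ is constant, so $\Sigma$ is the intersection of $\dS$ with a spacelike hyperplane.
\end{proof}

Theorems~\ref{reduction} and~\ref{cpc} now give our main result.

\begin{theorem}\label{main}
Let $p(t)=\sum_{j=0}^ka_jt^j$ be a real polynomial of degree $1\leq k\leq n-1$ with only real roots. Then every compact spacelike hypersurface of $\dS$ with $\sum_{j=0}^ka_jH_j=0$ is a totally umbilical round sphere.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Sigma$ be a compact spacelike hypersurface of $\dS$.
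\begin{enumerate}
\item If $H_k=0$ for some $1\leq k\leq n$, then $\Sigma$ is totally geodesic.
\item If $H_{k+1}=cH_k$ for some $c\in\R$ and $0\leq k\leq n-2$, then $\Sigma$ is a round sphere.
\item If $n\geq3$ and $H_2=aH_1+b$ with $a^2+4b\geq0$, then $\Sigma$ is a round sphere.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $t^k$, $t^k(t-c)$ and $t^2-at-b$. If $H_n=0$, apply Theorem~\ref{cpc} with $\rho=0$. In case (1) the common principal curvature satisfies $\rho^k=0$.
\end{proof}

\section{Two Riemannian consequences}\label{s9}

The same arguments apply in Riemannian space forms. For open hemispheres, the first consequence removes the hypothesis on the sign of $H_{k-1}$ from \cite[Theorem A]{ARS}.

\begin{corollary}
Let $\Sigma^n$, $n\geq2$, be a compact oriented hypersurface of $\Sph^{n+1}$ with $H_k=0$ for some $1\leq k\leq n$. If its Gauss image lies in an open hemisphere, then $\Sigma$ is totally geodesic.
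\end{corollary}

\begin{proof}
Write $dN=dX\circ B$, and let $a$ be a unit vector with $u=N\cdot a>0$. For $G=X\cdot a$ we have $\nabla^2G=-GI-uB$, and the Newton transformations are divergence free. If $k\leq n-1$, then
\[
\Div(P_k\nabla G)=-c_kuH_{k+1}.
\]
By Lemma~\ref{alg}(2), $P_k=0$ wherever $H_{k+1}=0$. Integrating over $\{\pm H_{k+1}>0\}$ as in Theorem~\ref{reduction} gives $H_{k+1}\equiv0$, and hence $\det B\equiv0$. If $k=n$, then $\det B\equiv0$ is the hypothesis.

Since $u>0$, the hypersurface misses $\pm a$, and its radial projection to the equator orthogonal to $a$ is a covering map, hence a diffeomorphism. So the cone over $\Sigma$ is the graph of a smooth homogeneous function $\varphi$ on $a^\perp\setminus\{0\}$, with $D\varphi=a-N/u$. Its Hessian has rank at most $n-1$, and Theorem~\ref{linear} applies.
\end{proof}

For $n=2$ the second consequence is contained in the theorem of Shiohama and Takagi \cite{ST}. The weaker condition that a constant lie between the two principal curvatures does not characterize the sphere, by the counterexample of Martinez-Maure \cite{MM} to Alexandrov's conjecture.

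\begin{corollary}
Let $\Sigma$ be a smooth closed convex hypersurface of $\R^{n+1}$, $n\geq2$, with positive curvature. If some number is a principal curvature at every point, then $\Sigma$ is a round sphere.
\end{corollary}

\begin{proof}
Let $1/R$ be that number, and let $\eta$ be the support function. The principal radii are the eigenvalues of $D^2\eta(\xi)$ on $\xi^\perp$, for $|\xi|=1$. So the Hessian of $\eta-R|\xi|$ has rank at most $n-1$, and this function is linear by Theorem~\ref{linear}.
\end{proof}

\end{document}
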